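# A short proof of the structure theorem for rings definable in o-minimal structures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Conversano proved that a definably connected ring in an o-minimal structure is a product of a null ring and finite-dimensional algebras over definable real closed fields. She also gave criteria for the algebras to be definable and for a definable unitization to exist. We give a short proof of the whole theorem. All the fields are obtained at once, from the smallest definable subgroup containing 1 in a ring of endomorphisms.

## 1. Introduction

Fix an o-minimal structure, densely ordered as usual. *Definable* means definable with parameters, and *connected* means definable and definably connected. Rings are associative unless stated otherwise. They need not have an identity, and embeddings need not preserve one. A ring is *null* if all products are zero.

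Write $\operatorname{Ann}(R)=\{x: xR=Rx=0\}$. For unital $R$, let $R(1)$ be the smallest definable subring containing $1$. For a definable abelian group $G$, let $\mathcal N(G)$ be its largest definable torsion-free subgroup. A *line* is a one-dimensional torsion-free definable abelian group. A *field line* is a line admitting a definable multiplication that makes it a real closed field.

**Theorem** (Conversano [C]). *Let $R$ be a connected ring that is not null, with Jacobson radical $J$. There are definable real closed fields $K_1,\dots,K_s$, with $s\ge1$, and ideals $R_0,\dots,R_s$ such that:*

1. *The $K_i$ are pairwise not definably isomorphic.*
2. *$R=R_0\times R_1\times\dots\times R_s$, where $R_0\subseteq\operatorname{Ann}(R)$ and, for $i>0$, $R_i$ is a finite-dimensional $K_i$-algebra that is not null. In particular, all products lie in $R_1\times\dots\times R_s$.*
3. *If $J$ is null, or $\mathcal N(J,+)$ is a direct sum of lines, then $R_i$ is a definable $K_i$-algebra for each $i>0$. That is, $R_i$ and its scalar multiplication are definable.*
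4. *If $R$ is unital, then $R(1)=K_1\times\dots\times K_s$, and $(R,+)$ is a direct sum of lines, hence torsion-free.*
5. *If $R$ is not unital, then $R$ is an ideal of a definable unital ring if and only if $R_0$ is definable and torsion-free and $(J,+)$ is a direct sum of field lines. In that case there is a smallest connected unital ring $R^\wedge$ containing $R$ as an ideal, and $\dim R^\wedge-\dim R\le\dim R_0+s$.*

We prove "smallest" in the following sense: $R^\wedge$ embeds definably, by a map fixing $R$, in every definable unital ring containing $R$.

### Previous work

Otero, Peterzil and Pillay [OPP] studied rings in o-minimal expansions of fields by differentiating the multiplication. Peterzil and Steinhorn [PS] classified definable rings without zero divisors in arbitrary o-minimal structures. Edmundo [E, §8] derived a description of definable rings from his structure theory of solvable groups. Rodbanjong and Thamrongthanyalak [RT] proved a definable Wedderburn–Artin theorem.

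The only proof of the full theorem that I know is in [C]. It treats nilpotent, simple and semiprime rings separately and combines them by nested inductions on dimension, constructing and comparing fields case by case.

### What is new

The proof below replaces those cases and inductions with two steps.

- A torsion-free definable ring with no proper definable additive subgroup containing $1$ is a product of real closed fields (Lemma 2).
- Such a ring acts definably on $R/\operatorname{Ann}(R)$ and on the subgroup generated by the products, making multiplication bilinear (Lemma 3).

The decomposition then follows by choosing two complements. The proof also gives three additions to the theorem.

- Parts (1), (2) and (4) hold without associativity. In particular, (1) and (2) hold for Lie rings.
- There is a necessary and sufficient condition for the conclusion of (3).
- For our decomposition, the condition on $R_0$ in (5) follows from the condition on $J$.

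Several ideas are borrowed. The ring $\Gamma$ in Lemma 3 is Myasnikov's largest ring of scalars [M]. Myasnikov and Sohrabi [MS] used it to decompose $\omega$-stable rings, taking abstract coefficient fields from Cohen's theorem. We pass instead to its smallest definable unital subring, which yields definable scalars and makes every definable subgroup a submodule. The differentiation in Lemma 2 follows [OPP]. The argument of Lemma 1 appears in [C] for a single field, as do a version of Lemma 4 and the construction of $R^\wedge$. No result of [C], [M] or [MS] is assumed.

## 2. Background

We use the following standard facts.

**(F1)** [P, S] Definable groups satisfy the descending chain condition (DCC) on definable subgroups. The identity component $G^0$ is the smallest definable subgroup of finite index. A proper definable subgroup of a connected group has smaller dimension. A definable abelian group has finite $n$-torsion for each $n\ge1$.

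It follows that a definable abelian group $G$ is connected if and only if it is divisible. Divisible subgroups are direct summands, so $G=G^0\oplus F$ with $F$ finite. In particular, torsion-free definable abelian groups are connected and divisible.

**(F2)** [E] The quotient of a definable group by a definable normal subgroup is a definable group. The quotient map has a definable set-theoretic section.

**(F3)** [PS, Theorem 4.1] An infinite definable field is $K$ or $K(\sqrt{-1})$ for a one-dimensional definable real closed subfield $K$. The structure induced on the ordered field $K$ is o-minimal (see [E, §1]).

**(F4)** [OPP] A ring definable in an o-minimal expansion of a real closed field has a definable $C^1$ manifold structure for which the ring operations are $C^1$.

**(F5)** [PS, Theorem 1.2] A definable group that is not definably compact contains a line.

Here *definably compact* means that definable curves have limits in the group topology. By (F5), $G/\mathcal N(G)$ is definably compact for abelian $G$, since the preimage of a line would be a larger torsion-free subgroup. Definable compactness passes to quotients, because curves lift by (F2). It fails for the additive group of a definable real closed field, where a curve tending to $+\infty$ has no limit. We need (F5) only for the second case of (3).

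From algebra we use three textbook facts. A commutative unital Artinian ring is a finite product of local rings. A finite-dimensional algebra modulo its Jacobson radical is unital or zero. The Jacobson radical of a ring is defined by the formula $\forall r\,\exists y\;(y+rx+yrx=0)$.

## 3. Minimal rings

Call a nonzero torsion-free definable unital ring $\Lambda$ **minimal** if no proper definable additive subgroup of $\Lambda$ contains $1$. For example, a one-dimensional definable real closed field is minimal, by (F1). Modules over $\Lambda$ are assumed unital.

**Lemma 1.** *In a nonzero torsion-free definable unital ring, the smallest definable additive subgroup containing $1$ is a minimal subring. Moreover, if $\Lambda$ is minimal, then:*

*(a) Two definable additive maps on $\Lambda$ that agree at $1$ are equal. In particular, $\Lambda$ is commutative.*

*(b) Every definable subgroup of a definable $\Lambda$-module is a submodule. Every definable additive map between definable $\Lambda$-modules is linear.*

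*Proof.* The smallest such subgroup $H$ exists by DCC. For $h\in H$, the set $\{x: xh\in H\}$ is a definable subgroup containing $1$, so it contains $H$. Thus $H$ is a subring, and it is clearly minimal.

(a) The two maps agree on a definable subgroup containing $1$. For commutativity, compare $\lambda\mapsto\lambda\mu$ with $\lambda\mapsto\mu\lambda$.

(b) If $G$ is a definable subgroup and $x\in G$, then $\{\lambda:\lambda x\in G\}$ is a definable subgroup containing $1$. For a map $f$, apply (a) to $\lambda\mapsto f(\lambda x)$ and $\lambda\mapsto\lambda f(x)$. ∎

**Lemma 2.** *A minimal ring $\Lambda$ is a product $K_1\times\dots\times K_s$ of one-dimensional definable real closed fields, pairwise not definably isomorphic.*

*Proof.* All definable subgroups of $\Lambda$ are connected, so a strict inclusion between them raises dimension. Finitely generated ideals are definable, and any ideal equals a finitely generated subideal of largest dimension. Hence all ideals are definable and $\Lambda$ has finite length. It is therefore a finite product of local rings, each definable and minimal.

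Suppose first that $\Lambda$ is local, with residue field $K$. Since $\Lambda$ is a $\mathbb Q$-algebra, $K$ is infinite. By minimality $K$ has no proper definable subfield, so by (F3) it is real closed and one-dimensional.

Each factor of a composition series of $\Lambda$ is definably isomorphic to $K$ as a module, by the choice of a generator. By (F2), $\Lambda$ is then in definable bijection with some $K^n$. So we may regard $\Lambda$ as a ring definable in the o-minimal structure induced on $K$, and apply (F4). Fix a chart at $0$ and put
$$\rho(\lambda)=d_0(x\mapsto\lambda x)\in M_n(K).$$
The differential of addition at $(0,0)$ is $(u,v)\mapsto u+v$. So, by the chain rule, $\rho$ is a definable unital ring homomorphism.

The preimage of the scalar matrices is a definable subgroup containing $1$. Hence $\rho(\Lambda)\subseteq K\cdot I$.

If $\rho(\lambda)=0$, then by translation the additive map $x\mapsto\lambda x$ has zero differential everywhere. It therefore vanishes near $0$. Its kernel has full dimension and so equals $\Lambda$, which gives $\lambda=0$. Thus $\Lambda$ embeds in a field. An Artinian domain is a field, so $\Lambda=K$.

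In general we obtain $\Lambda=K_1\times\dots\times K_s$. If $f:K_i\to K_j$ were a definable isomorphism with $i\ne j$, then $\{\lambda: f(\lambda_i)=\lambda_j\}$ would be a proper definable subgroup containing $1$. ∎

Let $e_i$ be the identity of $K_i$. A definable $\Lambda$-module $X$ is the direct sum of the $K_i$-vector spaces $e_iX$, each of linear dimension at most $\dim X$. With Lemma 1(b), this gives:

> **(∗)** In a definable module over a minimal ring, the definable subgroups are exactly the submodules. Each has a module complement and is a finite direct sum of field lines $K_iv$, with $0\neq v\in e_iX$.

## 4. The scalars of a ring

Let $R$ be a connected ring that is not null. Associativity is not needed in this section. Put
$$A=\operatorname{Ann}(R),\qquad V=R/A,\qquad W=\text{the subgroup generated by all products}.$$
Let $\pi:R\to V$ be the quotient map. Multiplication induces a bi-additive map $V\times V\to W$, still written $(x,y)\mapsto xy$.

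**Lemma 3.** *The group $A$ is divisible and $W$ is definable. There is a minimal ring $\Lambda$ acting definably on $V$ and $W$, and faithfully on $V$, such that $V\times V\to W$ is $\Lambda$-bilinear.*

*Proof.* The group $R$ is divisible. If $nx\in A$ with $n\geq1$, then $xR=x(nR)=(nx)R=0$, and likewise $Rx=0$. So $V$ is torsion-free and $A$ is divisible.

Finite sums of subgroups $aR$ are definable and divisible, hence connected. One of largest dimension therefore equals $W$. Using DCC as well, choose $a_1,\dots,a_m\in V$ such that
$$W=a_1V+\dots+a_mV,\qquad \{x\in V: xa_j=a_jx=0\text{ for all }j\}=0. \tag{I}$$

Let $\Gamma$ be the set of pairs $(\alpha,\beta)\in\operatorname{End}(V,+)\times\operatorname{End}(W,+)$ such that
$$(\alpha x)y=x(\alpha y)=\beta(xy)\qquad\text{for all }x,y\in V.$$
It is a nonzero unital ring under addition and composition. For $(\alpha,\beta)\in\Gamma$, put $b_j=\alpha a_j$. Then
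$$(\alpha x)a_j=xb_j,\qquad a_j(\alpha x)=b_jx,\qquad \beta\Big(\sum_j a_jx_j\Big)=\sum_j b_jx_j. \tag{II}$$

By (I), the equations (II) define the graphs of $\alpha$ and $\beta$ uniformly from $b=(b_1,\dots,b_m)$. For an arbitrary $b\in V^m$, the statement that (II) defines a pair in $\Gamma$ with $\alpha a_j=b_j$ is first-order.

So $(\alpha,\beta)\mapsto b$ identifies $\Gamma$ with a definable subgroup of $V^m$. Under this identification its two actions, and hence its multiplication, are definable. In particular $\Gamma$ is torsion-free and acts faithfully on $V$. Let $\Lambda$ be the minimal subring given by Lemma 1. ∎

We also need an exchange lemma.

**Lemma 4.** *Suppose a definable abelian group is $G=H+L_1+\dots+L_k$, with $H$ a definable subgroup and the $L_j$ lines. Then $G$ is the direct sum of $H$ and some of the $L_j$.*

*Proof.* A line has no nonzero proper definable subgroup. So $L_j$ either lies in $H+L_1+\dots+L_{j-1}$ or meets it trivially. Discard the lines of the first kind. ∎

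## 5. Proof of the theorem

Take $\Lambda=K_1\times\dots\times K_s$ from Lemmas 3 and 2. This gives **part (1)**.

### Part (2)

By Lemma 1(b), $\pi|_W:W\to V$ is $\Lambda$-linear. Choose subgroups $C$ and $R_0$ such that
$$R=(A+W)\oplus C,\qquad \pi(C)\text{ is a submodule of }V,\qquad A=(A\cap W)\oplus R_0.$$
To obtain $C$, take a module complement of $\pi(W)$ in $V$ and lift it by an additive section of $\pi$. Such a section exists because $A$ is divisible. The subgroup $R_0$ exists because $A\cap W$ is a submodule of $W$, hence divisible.

*We choose each of $C$ and $R_0$ to be definable whenever this is possible.* By (∗), any definable complement of $A+W$ can serve as $C$.

Put $S=W\oplus C$. Then $R=R_0\oplus S$. Since $S$ contains all products and $R_0\subseteq A$, this is a product of rings.

The map $\pi$ is injective on $C$, so we can transport the module structure of $\pi(C)$ to $C$. Now $S$ is a finitely generated $\Lambda$-module, and $\pi:S\to V$ is linear and onto. Multiplication on $S$ is the composite
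$$S\times S\longrightarrow V\times V\longrightarrow W\subseteq S,$$
so it is $\Lambda$-bilinear. Hence $S$ is the product of the finite-dimensional $K_i$-algebras $R_i=e_iS$.

By faithfulness, $\pi(R_i)=e_iV\ne0$, so $R_i\not\subseteq A$. As $R_i$ annihilates the other factors, it is not null.

### Part (4)

If $R$ is unital, then $A=0$ and $W=R$, so $R=S$ is a definable $\Lambda$-algebra. The map $\lambda\mapsto\lambda\cdot1$ is a definable ring homomorphism, and it is injective by faithfulness. By (∗), its image lies in every definable subgroup containing $1$. It therefore identifies $K_1\times\dots\times K_s$ with $R(1)$. Also by (∗), $R$ is a direct sum of lines.

Associativity of $R$ has not been used so far.

### Part (3)

If $C$ is definable, then so are $S$, the action of $\Lambda$ on $S$, and the algebras $R_1,\dots,R_s$. Conversely, suppose some decomposition as in (2) has $R_1,\dots,R_s$ definable as algebras. Then $R$ is the sum of $A+W$ and finitely many lines, and Lemma 4 applies. Thus:

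> *The algebras $R_1,\dots,R_s$ can be chosen definable if and only if $A+W$ has a definable complement in $(R,+)$.*

We check this condition under each hypothesis of (3). By (2), $R/J=\prod_{i>0}R_i/J(R_i)$ is unital or zero. So there is $u\in R$ with $x-ux\in J$ and $x-xu\in J$ for all $x$. In particular $R=W+J$.

*Suppose $J$ is null.* Given $x$, put $x'=x-ux-xu+uxu$. For all $y$,
$$x'y=(x-ux)(y-uy)=0,\qquad yx'=(y-yu)(x-xu)=0.$$
So $x'\in A$ and $x\in A+W$. Hence $R=A+W$ and $C=0$.

*Suppose $N=\mathcal N(J,+)$ is a direct sum of lines.* Let $Q=R/(A+W+N)$. As a quotient of $V$ by a definable subgroup, $Q$ is a definable $\Lambda$-module. Since $R=W+J$, it is also a quotient of $J/N$, so it is definably compact. A nonzero definable $\Lambda$-module maps definably onto some $(K_i,+)$, which is not definably compact. Hence $Q=0$. So $R=(A+W)+N$, and Lemma 4 gives a definable complement of $A+W$.

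### Part (5)

Any definable unital ring $U$ containing $R$ can be replaced by $U^0$. Indeed, $U^0$ contains $R$, and it is an ideal because $xU^0$ and $U^0x$ are connected for all $x\in U$. Write $U=U^0\oplus F$ additively, with $F$ finite. A torsion element annihilates the divisible group $U^0$, so the $U^0$-component of $1$ is an identity for $U^0$.

We may thus assume that $U$ is connected. By the proof of (4), $U$ is then a definable algebra over the minimal ring $U(1)$.

**Necessity.** Suppose such a $U$ exists. Apply (∗) to its definable subgroups $J$, $A$ and $A\cap W$. It shows that $J$ is a direct sum of field lines and that $A\cap W$ has a definable complement in $A$. So $R_0$ is definable, by our choice. It is torsion-free because $U$ is.

**Sufficiency.** Assume only that $J$ is a direct sum of field lines. By (3), $R_1,\dots,R_s$ are definable algebras.

We have $A\subseteq J$. By Lemma 4, $A\cap W$ has a definable complement in $J$, and intersecting it with $A$ gives one in $A$. So $R_0$ is definable and torsion-free.

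Next, $J=R_0\oplus(J\cap S)$. By Lemma 4, $J\cap S$ has a complement in $J$ that is a direct sum of field lines. This complement is definably isomorphic to $R_0$. Hence $R_0$ is a product of $\dim R_0$ one-dimensional null definable algebras over definable real closed fields.

Collect the factors of $R$ whose fields are definably isomorphic. This gives
$$R=P_1\times\dots\times P_t,\qquad t\le s+\dim R_0,$$
where $P_j$ is a nonzero definable $K_j$-algebra and $K_1,\dots,K_t$ are pairwise not definably isomorphic. If $P_j$ is unital, let $P_j^\wedge=P_j$. Otherwise let $P_j^\wedge=K_j\oplus P_j$, with
$$(a,x)(b,y)=(ab,\ ay+bx+xy).$$
Then $R^\wedge=\prod_jP_j^\wedge$ is a connected unital ring containing $R$ as an ideal, and
$$\dim R^\wedge-\dim R\le t\le s+\dim R_0.$$

**Minimality.** Let $U$ be a connected unital ring containing $R$. By (1), (2) and the proof of (4), $U=\prod_kU_k$, where $U_k$ is a definable $F_k$-algebra with identity $1_k$, and the real closed fields $F_k$ are pairwise not definably isomorphic.

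Let $0\ne v\in P_j$. By (∗), the line $K_jv$ is a $U(1)$-submodule. So for some $k$ we have $v\in U_k$ and $K_jv=F_kv$. The equation $av=\varphi(a)v$ defines a definable additive bijection $\varphi:K_j\to F_k$ with $\varphi(1)=1$. Apply Lemma 1(a) to $a\mapsto\varphi(ab)$ and $a\mapsto\varphi(a)\varphi(b)$. It shows that $\varphi$ is a field isomorphism.

Consequently $k=k(j)$ does not depend on $v$, and $j\mapsto k(j)$ is injective. By Lemma 1(a) again, $\varphi$ does not depend on $v$. Identifying $K_j$ with $F_{k(j)}$, we see that $P_j$ is a subalgebra of $U_{k(j)}$.

If $P_j$ is not unital, then $1_{k(j)}\notin P_j$, so $K_j1_{k(j)}\oplus P_j$ is a copy of $P_j^\wedge$. In either case $P_j^\wedge$ embeds definably in $U_{k(j)}$ over $P_j$. The product of these maps is a definable embedding $R^\wedge\to U$ fixing $R$. It is an isomorphism if $\dim U=\dim R^\wedge$, so $R^\wedge$ is unique up to definable isomorphism over $R$.

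This completes the proof of the theorem. ∎

**Remark.** The last embedding cannot always preserve $1$. Let $K$ and $K'$ be definable real closed fields that are not definably isomorphic, and let $\varepsilon^2=0$. Take
$$R=K\times0\times\varepsilon K'\ \subseteq\ U=K\times K\times K'[\varepsilon].$$
By (∗), no proper definable subring of $U$ contains both $R$ and $1_U$. But $\dim U=4$ and $\dim R^\wedge=3$.

## 6. Two consequences

The construction also yields the other general structure statements of [C].

**Corollary 1.** *A connected ring $R$ that is not null interprets an infinite field, using only its ring operations and parameters.*

*Proof.* The ring $\Gamma$ of Lemma 3 is interpreted in $(R,+,\cdot)$, and hence so is its centre $Z$. By (∗), $Z$ is a finitely generated $\Lambda$-module containing $\Lambda$, so it is a Noetherian $\mathbb Q$-algebra. A maximal ideal of $Z$ is finitely generated, hence definable in the ring $Z$. The quotient is a field of characteristic zero. ∎

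**Corollary 2.** *Every definable ring $T$ is isomorphic to $B\times R_1\times\dots\times R_s$, with $s\ge0$. Here the $R_i$ are as in (1) and (2), and $B$ is a definable ring that is the sum of a finite ideal and $B^0\subseteq\operatorname{Ann}(B)$.*

*Proof.* Put $R=T^0$ and write $T=R\oplus F$ additively, with $F$ finite. As before, $FR=RF=0$. Write $R=R_0\times S$ as in §5, taking $S=0$ if $R$ is null.

Products of elements of $F$ are torsion, so they lie in $R_0\oplus F$. Hence $T=(R_0\oplus F)\times S$ as rings. The first factor is isomorphic to the definable ring $B=(A\oplus F)/(A\cap W)$. Its identity component $A/(A\cap W)$ annihilates it. Its $|F|$-torsion subgroup is the required finite ideal. ∎

If the structure expands a real closed field $M$, then every definable real closed field is definably isomorphic to $M$ [OPP]. So $s\le1$, and we recover the decomposition of definable rings over a field given in [C].
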